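\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

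\title{Random exponential attractors of minimal dimension\\
for stochastic parabolic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study parabolic stochastic partial differential equations (SPDEs) with additive noise and random,
time-dependent generators. For every prescribed rate of attraction we construct a positively invariant random
exponential attractor whose fractal dimension is deterministic and is the smallest possible for that rate.
In Banach spaces we use pathwise mild solutions and allow an arbitrary Lipschitz constant of the drift. In
Hilbert spaces we admit superlinear, one-sided Lipschitz drifts and bound the dimension by a Kaplan--Yorke
formula in the mean eigenvalues of the generator. This bound is independent of the noise intensity, needs no
differentiability, and is attained by linear equations.
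\end{abstract}

\section{Introduction}

The purpose of this paper is to determine how small a random set can be if it attracts all solutions of
\begin{equation}\label{spde}
\dd u(t)=\big(A(\theta_t\omega)u(t)+F(u(t))\big)\,\dd t+\sigma\,\dd W(t),\qquad u(0)=u_0\in X,
\end{equation}
at a given exponential rate. Here $X$ is a separable Banach space, $(\theta_t)_{t\in\R}$ is an ergodic flow on
a probability space, $A$ is a random parabolic operator, $W$ is an $X$-valued Wiener process and
$\sigma\geq0$.
\medskip

Kuehn, Neam\c tu and Sonner \cite[Theorem 3.8]{KNS} proved that \eqref{spde} has a nonautonomous random
exponential attractor, using the pathwise mild solutions of Pronk and Veraar \cite{PV}. They assume that the
linear part decays like $ce^{-\lambda t}$, that $F$ has a Lipschitz constant $C_F<\lambda/c$, and that $W$ takes
values in a fractional power space. The condition on $C_F$ forces the global attractor to be a single point,
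see Remark \ref{rem:point}. Their exponential attractor carries an extra time parameter and is positively
invariant only in a nonautonomous sense. The theorem was recently applied to an epidemic model in \cite{CLOS}.
Blessing, Seitz, Sonner and Tang \cite{BSST} treated $X$-valued noise and superlinear reaction terms of
subcritical growth. They obtained a global random attractor, but their results do not concern its dimension or
exponential attraction. For global attractors in a variational setting we refer to Gess \cite{Gess}.

The general constructions of random exponential attractors are due to Shirikyan and Zelik \cite{SZ} and to
Caraballo and Sonner \cite{CS}. They rest on a smoothing property, and they achieve positive invariance in
continuous time by means of H\"older continuity in time, which enlarges the dimension bound. For semigroups,
the existence of discrete-time exponential attractors is characterized by a covering condition, see \cite{CzS}.
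\medskip

Our results are the following.
\begin{itemize}
\item[(i)] For a Lipschitz random dynamical system with a suitable absorbing set we give a formula for the
least fractal dimension $d(\alpha)$ of a positively invariant random exponential attractor of rate $\alpha$,
and we show that this minimum is attained (Theorem \ref{thm:abstract}). Neither regularity in time nor
integrability of the Lipschitz constants is required.
\item[(ii)] In the setting of \cite{KNS}, but with arbitrary $C_F$ and $X$-valued noise, $d(\alpha)$ is finite
for every $\alpha>0$ (Theorem \ref{thm:banach}). Only the growth of $F$ at infinity is restricted. The dimension
bound of \cite{KNS} remains valid, now for a positively invariant attractor.
\item[(iii)] In Hilbert spaces, let $F$ be dissipative, of polynomial growth and one-sided Lipschitz with
constant $\ell$. Let $\mu_j(\omega)$ be the eigenvalues of the symmetric part of $-A(\omega)$. Then
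\begin{equation}\label{intro:bound}
d(\alpha)\leq\sum_{j\geq1}\Big(1+\frac{\ell-\E\mu_j}{\alpha}\Big)_+ ,
\end{equation}
and for small $\alpha$ the number $d(\alpha)$ is at most the Kaplan--Yorke dimension of the exponents
$\ell-\E\mu_j$ (Theorem \ref{thm:hilbert}). The generator need not be continuous in time or uniformly bounded in
$\omega$. There are equations for which \eqref{intro:bound} is an equality for all $\alpha$.
\end{itemize}

Bounds of Kaplan--Yorke type are classical for global attractors, both deterministic \cite{CFT,CI} and random
\cite{De,LR}, and are known for some deterministic exponential attractors \cite{EFN}. Their proofs linearize the
equation. In the absence of differentiability one has relied on covering arguments, see e.g.\ \cite{AH,PPZ}.
To our knowledge, (i) is new, and so is a Kaplan--Yorke bound under a mere one-sided Lipschitz condition, even
for the global attractor and $\sigma=0$.

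Two ideas enter the proofs. As usual \cite{EFNT,SZ,CS}, the attractor is built from finite nets and their
forward images. We insert the nets at random times read off from the noise, rather than at multiples of a fixed
time step. These times form a cross-section of the flow in the sense of Ambrose \cite{Am}, and positive
invariance then costs no dimension. For (iii) we replace volume elements by the mutual information between a
randomly chosen solution and a Gaussian perturbation of it. That this quantity decreases under contractions is
due to Aishwarya and Li \cite{AL}, and a related result for the Wills functional was proved by Mourtada
\cite{Mo}. Its derivative is an estimation error, as in the formula of Guo, Shamai and Verd\'u \cite{GSV}. We
show that this leads to a trace inequality for flows that are not contracting.
\medskip

Section \ref{sec:prelim} contains the definitions, the two abstract theorems and the hypotheses on
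\eqref{spde}. In Section \ref{sec:main} we construct the cocycle and an absorbing set and prove the main
results. Section \ref{sec:ex} treats elliptic operators and reaction-diffusion equations and shows that the
bounds are sharp.

As in \cite{KNS,CS}, attraction is meant in the pullback sense. The attractors of \cite{SZ} also attract
forward in time and depend continuously on time and on parameters; we make no such claims. Multiplicative
noise, and superlinear drifts that are not one-sided Lipschitz, are not treated here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random dynamical systems and attractors}

We use the terminology of \cite{Arnold}. Let $(\Omega,\mathcal F,\Prob,(\theta_t)_{t\in\R})$ be an ergodic
metric dynamical system, that is, $\theta$ is a jointly measurable, measure preserving flow whose invariant sets
have measure $0$ or $1$. Statements are made for all $\omega$, after replacing $\Omega$ by an invariant set of
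full measure where necessary. A \emph{Wiener process over $\theta$} is a two-sided Wiener process $W$ with
continuous paths and nonzero covariance such that
\[
W(t,\theta_s\omega)=W(t+s,\omega)-W(s,\omega),\qquad s,t\in\R .
\]
The standard case is the canonical process over the Wiener shift.

Let $X$ be a separable Banach space with norm $\|\cdot\|$. A \emph{continuous random dynamical system} is a
measurable map $\varphi:\R^+\times\Omega\times X\to X$, continuous in the last variable, with
$\varphi(0,\omega)=\mathrm{Id}$ and $\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\varphi(s,\omega)$. A
\emph{random set} is a family of nonempty closed sets $D(\omega)\subset X$ such that
$\omega\mapsto\dist(x,D(\omega))$ is measurable for each $x$. Such a set is the closure of a sequence of
measurable selections (Castaing's theorem). We write $\cD$ for the class of bounded random sets that are
\emph{tempered}, i.e.\ $\sup_{x\in D(\theta_{-t}\omega)}\|x\|\leq e^{o(t)}$ as $t\to\infty$. For two sets,
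$\dist$ denotes the Hausdorff semidistance.

For $K\subset X$ let $P_\eps(K)$ be the supremum of the cardinalities of the subsets of $K$ whose points have
mutual distances larger than $\eps$. The fractal dimension is
\[
\dim_f(K)=\limsup_{\eps\to0}\frac{\log P_\eps(K)}{\log(1/\eps)} ;
\]
covering numbers give the same value. The quantity $P_\eps(K)$ is monotone and subadditive in $K$ and does not
change if $K$ is replaced by its closure. If $\psi$ is $L$-Lipschitz, then $P_{L\eps}(\psi(K))\leq P_\eps(K)$.

\begin{definition}\label{def:exp}
Let $\alpha>0$. A compact random set $\cM\in\cD$ is a \emph{random exponential attractor of rate $\alpha$} if,
for all $\omega$,
\begin{itemize}
\item[a)] $\varphi(t,\omega)\cM(\omega)\subset\cM(\theta_t\omega)$ for all $t\geq0$;
\item[b)] $\limsup_{t\to\infty}t^{-1}\log\dist\big(\varphi(t,\theta_{-t}\omega)D(\theta_{-t}\omega),\cM(\omega)\big)\leq-\alpha$
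for all $D\in\cD$;
\item[c)] $\dim_f(\cM(\omega))<\infty$.
\end{itemize}
\end{definition}

In this case $\cM(t,\omega):=\cM(\omega)$ is also a nonautonomous random exponential attractor in the sense of
\cite{CS,KNS}. The \emph{global random attractor} is the compact set $\cA\in\cD$ that satisfies
$\varphi(t,\omega)\cA(\omega)=\cA(\theta_t\omega)$ and pullback attracts every set in $\cD$. It exists and is
unique whenever some compact set in $\cD$ pullback attracts every set in $\cD$, and it is contained in any such
set, see \cite{CK} and \cite[Section 2.1]{KNS}.

\subsection{Exponential attractors of minimal dimension}

We consider a continuous random dynamical system $\varphi$ with the following properties.
\begin{itemize}
\item[$(H_0)$] There is a real-valued Wiener process $\beta$ over $\theta$.
\item[$(H_1)$] There is $B\in\cD$ with $\varphi(t,\omega)B(\omega)\subset B(\theta_t\omega)$ for all $t\geq0$.
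\item[$(H_2)$] For all $D\in\cD$, $\omega\in\Omega$ and $\eps\in(0,1)$ we have
$\varphi(\eps t,\theta_{-t}\omega)D(\theta_{-t}\omega)\subset B(\theta_{\eps t-t}\omega)$ for large $t$.
\item[$(H_3)$] For each $t$ and $\omega$, the map $\varphi(t,\omega)$ is Lipschitz continuous on $B(\omega)$.
\end{itemize}
The sets $B_t(\omega):=\overline{\varphi(t,\theta_{-t}\omega)B(\theta_{-t}\omega)}\subset B(\omega)$ decrease in
$t$, and
\begin{equation}\label{Bt}
B_{t+s}(\theta_s\omega)=\overline{\varphi(s,\omega)B_t(\omega)},\qquad s,t\geq0 .
\end{equation}
For $a,\alpha>0$ we define, with $n$ running through the integers,
\begin{equation}\label{def:d}
h(a,\omega):=\limsup_{n\to\infty}\frac1n\log P_{e^{-an}}(B_n(\omega)),\qquad
d(\alpha,\omega):=\frac1\alpha\,\sup_{a<\alpha}h(a,\omega)\in[0,\infty].
\end{equation}

\begin{theorem}\label{thm:abstract}
Assume $(H_0)$--$(H_3)$ and let $\alpha>0$. On an invariant set of full measure, $d(\alpha,\omega)$ equals a
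constant $d(\alpha)$, and the following holds.
\begin{itemize}
\item[(i)] Every random exponential attractor $\cM$ of rate $\alpha$ satisfies
$\dim_f(\cM(\omega))\geq d(\alpha)$.
\item[(ii)] If $d(\alpha)<\infty$, there is a random exponential attractor $\cM^\alpha$ of rate $\alpha$ with
$\dim_f(\cM^\alpha(\omega))=d(\alpha)$.
\end{itemize}
In particular, $d$ is nondecreasing and does not depend on the choice of $B$.
\end{theorem}

We first construct the times at which nets will be inserted.

\begin{lemma}\label{lem:clock}
Assume $(H_0)$. There are sets $T(\omega)\subset\R$, unbounded above and below, whose points have mutual
distances at least $1$, such that
\begin{equation}\label{clock}
T(\theta_s\omega)=T(\omega)-s,\qquad s\in\R .
\end{equation}
The points $0\geq\tau_0(\omega)>\tau_1(\omega)>\dots$ of $T(\omega)\cap(-\infty,0]$ are random variables.
\end{lemma}

\begin{proof}
Let $T(\omega)$ be the zero set of the continuous function
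$t\mapsto\max_{|s-t|\leq1}\beta(s,\omega)-\beta(t,\omega)$. Then \eqref{clock} holds, and
$\{T\cap I\neq\emptyset\}$ is measurable for every compact interval $I$.

Two points of $T$ are at distance less than $1$ exactly if $T$ meets two disjoint compact intervals $I,I'$ with
rational endpoints and $\diam(I\cup I')<1$. This implies $\max_I\beta=\max_{I'}\beta$, which has probability
zero. Next, consider for $j\in\Z$ the event that the maximum of $\beta$ over $[4j-2,4j+2]$ is attained in
$[4j-1,4j+1]$. These events are independent, have the same positive probability, and imply that $T$ meets
$[4j-1,4j+1]$. Hence $T$ is almost surely unbounded in both directions. Both properties are invariant by
\eqref{clock}. Finally, $\{\tau_0\geq-r\}=\{T\cap[-r,0]\neq\emptyset\}$ and
$\tau_{k+1}(\omega)=\tau_k(\omega)-\frac12+\tau_0(\theta_{\tau_k(\omega)-1/2}\,\omega)$, so all $\tau_k$ are
measurable.
\end{proof}

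\begin{proof}[Proof of Theorem \ref{thm:abstract}]
\emph{Step 1: $d(\alpha,\cdot)$ is constant.} Let $(b_i)$ be a dense sequence of measurable selections of $B$.
The points $x_i^n(\omega):=\varphi(n,\theta_{-n}\omega)b_i(\theta_{-n}\omega)$ are measurable and dense in
$B_n(\omega)$, so $P_\eps(B_n(\cdot))$ is measurable. As $h$ is nondecreasing in $a$, the function
$d(\alpha,\cdot)$ is measurable too.

Let $s\geq0$, let $r\geq s$ be an integer, and let $L>0$ be a Lipschitz constant of $\varphi(s,\omega)$ on
$B(\omega)$. By \eqref{Bt} we have $P_{L\eps}(B_{n+r}(\theta_s\omega))\leq P_\eps(B_n(\omega))$. If $a<a'$, then
$Le^{-a'n}\leq e^{-a(n+r)}$ for large $n$, and therefore $h(a,\theta_s\omega)\leq h(a',\omega)$. Thus
$s\mapsto d(\alpha,\theta_s\omega)$ is nonincreasing. Since $\theta$ preserves $\Prob$, almost surely
$d(\alpha,\theta_m\omega)=d(\alpha,\omega)$ for all $m\in\Z$. For such $\omega$ the function is constant along
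the whole orbit. Ergodicity gives the claim, and we restrict to the invariant set where
$d(\alpha,\cdot)=d(\alpha)$.
\smallskip

\emph{Step 2: the lower bound.} Let $\cM$ have rate $\alpha$ and let $a<\alpha$. For large $n$ we have
$\dist(B_n(\omega),\cM(\omega))\leq\frac14e^{-an}$, and hence
$P_{e^{-an}}(B_n(\omega))\leq P_{e^{-an}/2}(\cM(\omega))$. This gives $h(a,\omega)\leq a\dim_f(\cM(\omega))$
and proves (i).
\smallskip

\emph{Step 3: the nets.} Assume that $\bar h:=\alpha d(\alpha)<\infty$, and write
$\hat\omega:=\theta_{\tau_0(\omega)}\omega$. Put $a_j:=\alpha j/(j+1)$. Since $h(a_j,\hat\omega)\leq\bar h$ for
all $\omega$, there are integers $1\leq n_1<n_2<\dots$ such that
\[
\Prob\Big(\log P_{e^{-a_jn}}(B_n(\hat\omega))\leq(\bar h+1/j)n\ \text{ for all }n\geq n_j\Big)\geq1-2^{-j}.
\]
For $n_j\leq n<n_{j+1}$ set $r_n:=e^{-a_jn}$ and $\eps_n:=1/j$. Then $r_n=e^{-\alpha n+o(n)}$ and $\eps_n\to0$.
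Call $\omega$ \emph{good} if the inequality
\begin{equation}\label{good}
\log P_{r_n}(B_n(\omega))\leq(\bar h+\eps_n)n
\end{equation}
holds for all large $n$. By the Borel--Cantelli lemma, $\hat\omega$ is good for almost every $\omega$. So almost
surely $\widehat{\theta_m\omega}$ is good for all $m\in\Z$. By Lemma \ref{lem:clock}, these points are exactly
the points $\theta_\tau\omega$ with $\tau\in T(\omega)$. The set of such $\omega$ is therefore invariant, and we
restrict to it.

For $n\geq n_1$ we define a finite set $\cE_n(\omega)\subset B_n(\omega)$. If \eqref{good} fails, it is empty.
Otherwise we go through $x_1^n(\omega),x_2^n(\omega),\dots$ and keep a point if its distance to all points kept
before exceeds $r_n$. The event that $x_i^n$ is kept is measurable. For every $\omega$ we have
\begin{equation}\label{nets}
\#\cE_n(\omega)\leq e^{(\bar h+\eps_n)n},\qquad\text{and}\qquad
\dist(B_n(\omega),\cE_n(\omega))\leq r_n\ \text{ if \eqref{good} holds}.
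\end{equation}

\emph{Step 4: the attractor.} Define
\[
\cM^\alpha(\omega):=\overline{\bigcup_{\tau\in T(\omega),\ \tau\leq0}\ \bigcup_{n\geq n_1}
\varphi(-\tau,\theta_\tau\omega)\,\cE_n(\theta_\tau\omega)}\ \subset B(\omega).
\]
This set is nonempty because $\hat\omega$ is good. Its distance to a given point is the infimum of countably
many measurable functions, so $\cM^\alpha\in\cD$. For $s\geq0$ and $\tau':=\tau-s$ we have
\[
\varphi(s,\omega)\varphi(-\tau,\theta_\tau\omega)\,\cE_n(\theta_\tau\omega)
=\varphi(-\tau',\theta_{\tau'}\theta_s\omega)\,\cE_n(\theta_{\tau'}\theta_s\omega),
\]
and $\tau'\in T(\theta_s\omega)\cap(-\infty,0]$ by \eqref{clock}. Since $\varphi(s,\omega)$ is continuous,
$\cM^\alpha$ is positively invariant.

Let $L$ be a Lipschitz constant of $\varphi(-\tau_0,\hat\omega)$ on $B(\hat\omega)$. For large $t$ and
$n=\lfloor t+\tau_0\rfloor$, it follows from \eqref{Bt} and \eqref{nets} that
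\[
\dist(B_t(\omega),\cM^\alpha(\omega))\leq\dist(B_{n-\tau_0}(\omega),\cM^\alpha(\omega))\leq Lr_n
=e^{-\alpha t+o(t)} .
\]
If $D\in\cD$ and $\eps\in(0,1)$, then
$\varphi(t,\theta_{-t}\omega)D(\theta_{-t}\omega)\subset B_{(1-\eps)t}(\omega)$ for large $t$ by $(H_2)$. Letting
$\eps\to0$ gives property b) of Definition \ref{def:exp}.

Since $\tau_k\leq-k$, the piece of $\cM^\alpha(\omega)$ with indices $\tau_k$ and $n$ lies in
$B_{n+k}(\omega)$. Fix an integer $m$. There are at most $m^2$ pieces with $n+k<m$, and by \eqref{nets} they
contain at most $e^{\bar hm+o(m)}$ points in total. The rest of $\cM^\alpha(\omega)$ lies in the closed set
$B_m(\omega)$. Hence, for every $a<\alpha$,
\[
P_{e^{-am}}(\cM^\alpha(\omega))\leq P_{e^{-am}}(B_m(\omega))+e^{\bar hm+o(m)}\leq e^{\bar hm+o(m)} .
\]
So $\cM^\alpha(\omega)$ is totally bounded, hence compact, and its dimension is at most $\bar h/a$. Letting
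$a\to\alpha$ and using (i), we obtain (ii). The last assertion follows because an attractor of rate $\alpha$
also has every smaller rate.
\end{proof}

\subsection{A dimension estimate without linearization}

Let $H$ be a real separable Hilbert space. The next lemma is deterministic. It takes the place of the formula
for the evolution of volume elements and involves only distances between trajectories.

\begin{lemma}\label{lem:info}
Let $u_1,\dots,u_N:[0,t_1]\to H$ be curves such that the functions $D_{jk}(t):=\|u_j(t)-u_k(t)\|^2$ are
absolutely continuous and $D_{jk}(0)\leq1$. Let $\psi\in L^1(0,t_1)$ be nonnegative and put
$\Theta:=\int_0^{t_1}\psi\,\dd t$. Suppose that for almost every $t$ there is a nonnegative self-adjoint operator
$S(t)$ of finite rank with $\tr S(t)\leq\psi(t)$ and
\[
D_{jk}'(t)\leq2\big\langle S(t)(u_j(t)-u_k(t)),u_j(t)-u_k(t)\big\rangle\qquad\text{for all }j,k .
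\]
If $D_{jk}(t_1)\geq8(\Theta+3)$ for all $j\neq k$, then $N\leq e^{\Theta+2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the mutual information.} Let $x_1,\dots,x_N$ be points of a finite-dimensional Euclidean space and
put $D_{jk}:=\|x_j-x_k\|^2$. On an auxiliary probability space, let $Z$ be a standard Gaussian vector in this
space and let $J$ be independent of $Z$ and uniformly distributed on $\{1,\dots,N\}$. Set
\[
O:=x_J+Z,\qquad\pi_j:=\Prob(J=j\mid O),\qquad I:=\log N+\E\log\pi_J,\qquad w_{jk}:=\E[\pi_j\pi_k].
\]
Let $\xi_j:=\langle Z,x_j\rangle$, let $f(y):=\log\sum_je^{y_j}$, and let $D_i$ be the $i$-th row of $D$. On the
event $\{J=i\}$, Bayes' formula gives $\pi_j=\partial_jf(\xi-\frac12D_i)$. As $\E\xi_i=0$, we get
\begin{equation}\label{I}
I=\log N-\frac1N\sum_{i=1}^N\E f\big(\xi-\tfrac12D_i\big).
\end{equation}
Replacing each $\xi_j$ by $\xi_j-\xi_1$ changes neither \eqref{I} nor $w$. The new vector has covariance
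$\Gamma_{jk}=\frac12(D_{j1}+D_{k1}-D_{jk})$. So $I$ and $w$ are continuous functions of the matrix $D$ alone. The
set of all such matrices is convex, as the points $\sqrt{1-s}\,x_j\oplus\sqrt s\,\tilde x_j$ show.
\smallskip

\emph{Step 2: its derivative.} Consider a segment from $D$ to $\tilde D$, and write $\dot D=\tilde D-D$ and
$\dot\Gamma=\tilde\Gamma-\Gamma$. We use the Gaussian interpolation formula
$\frac{\dd}{\dd s}\E g(\xi)=\frac12\sum_{j,k}\dot\Gamma_{jk}\E\,\partial_{jk}g(\xi)$, which holds for smooth $g$
with bounded first and second derivatives; compare \cite{Ch}. We have
$\partial_{jk}f=\delta_{jk}\partial_jf-\partial_jf\,\partial_kf$, $\sum_j\partial_jf=1$ and
$\dot\Gamma_{jj}+\dot\Gamma_{kk}-2\dot\Gamma_{jk}=\dot D_{jk}$. Therefore
\[
\frac{\dd}{\dd s}\E f\big(\xi-\tfrac12D_i\big)
=\frac14\sum_{j,k}\dot D_{jk}\E[\pi_j\pi_k\mid J=i]-\frac12\sum_j\dot D_{ij}\E[\pi_j\mid J=i].
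\]
We average over $i$ and use $N^{-1}\E[\pi_j\mid J=i]=\E[\mathbf 1_{\{J=i\}}\pi_j]=w_{ij}$. This yields
$\frac{\dd}{\dd s}I=\frac14\sum_{j,k}w_{jk}\dot D_{jk}$. Since $w$ is bounded and continuous, $I(t):=I(D(t))$ is
absolutely continuous and
\[
I'(t)=\frac14\sum_{j,k}w_{jk}(D(t))\,D'_{jk}(t)\qquad\text{for almost every }t .
\]

Fix such a $t$ and write $S(t)=\sum_ls_l\langle\cdot,e_l\rangle e_l$ with $s_l\geq0$ and orthonormal $e_l$. Take
$x_j=u_j(t)$, and work in a finite-dimensional subspace containing all $x_j$ and $e_l$. Then
\begin{align*}
I'(t)&\leq\sum_ls_l\,\E\Big[\frac12\sum_{j,k}\pi_j\pi_k\langle x_j-x_k,e_l\rangle^2\Big]
=\sum_ls_l\,\E\operatorname{Var}\big(\langle x_J,e_l\rangle\mid O\big)\\
&\leq\sum_ls_l\,\E\langle x_J-O,e_l\rangle^2=\tr S(t).
\end{align*}
The second inequality holds because the conditional mean minimizes the mean square error. We conclude that
$I(t_1)\leq I(0)+\Theta$.
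\smallskip

\emph{Step 3: the endpoints.} From $f(y)\geq\log N+N^{-1}\sum_jy_j$ and \eqref{I} we get $I(0)\leq\frac12$. At
time $t_1$ put $L_{ij}:=\exp(\xi_j-\xi_i-\frac12D_{ij})$. For $i\neq j$ we have
$\E L_{ij}^{1/2}=e^{-D_{ij}/8}\leq e^{-\Theta-3}$. By Jensen's inequality,
\[
\E f\big(\xi-\tfrac12D_i\big)=\E\log\Big(1+\sum_{j\neq i}L_{ij}\Big)
\leq2\,\E\log\Big(1+\sum_{j\neq i}L_{ij}^{1/2}\Big)\leq2\log\big(1+Ne^{-\Theta-3}\big).
\]
Suppose that $N>e^{\Theta+2}$. After discarding curves we may assume that
$N=\lfloor e^{\Theta+2}\rfloor+1\leq e^{\Theta+3}$. Then
$\log N\leq I(t_1)+2\log2\leq\Theta+\frac12+2\log2<\Theta+2$, a contradiction.
\end{proof}

For a random dynamical system on $H$ we introduce one more hypothesis.
\begin{itemize}
\item[$(H_4)$] There are orthonormal bases $(e_j(\omega))_{j\geq1}$ and integrable random variables
$m_1\leq m_2\leq\dots$ with $m_j(\omega)\to\infty$ such that the following holds. If $x,y\in B(\omega)$ and
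$w(t)=\varphi(t,\omega)x-\varphi(t,\omega)y$, then $\|w\|^2$ is locally absolutely continuous and
\[
\frac{\dd}{\dd t}\|w(t)\|^2\leq-2\sum_{j\geq1}m_j(\theta_t\omega)\langle w(t),e_j(\theta_t\omega)\rangle^2
\qquad\text{for almost every }t .
\]
\end{itemize}
The means $\bar m_j:=\E m_j$ tend to infinity by monotone convergence. Let $k\geq0$ be the least integer with
$\bar m_1+\dots+\bar m_{k+1}>0$. Then $\bar m_{k+1}>0$, and the \emph{Kaplan--Yorke dimension} of the exponents
$-\bar m_j$ is
\begin{equation}\label{KY}
d_{KY}:=k+\frac{|\bar m_1+\dots+\bar m_k|}{\bar m_{k+1}} .
\end{equation}

\begin{theorem}\label{thm:trace}
Assume $(H_0)$--$(H_4)$. Then $d(\alpha)\leq\sum_{j\geq1}(1-\bar m_j/\alpha)_+$ for all $\alpha>0$, and
$d(\alpha)\leq d_{KY}$ for $\alpha\leq\bar m_{k+1}$.
\end{theorem}

\begin{proof}
We rescale the solutions at a random rate $q$ with mean $\alpha$. Let $r$ be the number of indices $j$ with
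$\bar m_j<\alpha$. If $r\geq1$, let $q$ be the convex combination of $m_r$ and $m_{r+1}$, with deterministic
weights, for which $\E q=\alpha$. If $r=0$, let $q:=m_1-\bar m_1+\alpha\leq m_1$. In both cases
\[
\psi:=\sum_{j\geq1}(q-m_j)_+=\sum_{j\leq r}(q-m_j),\qquad\E\psi=\sum_{j\geq1}(\alpha-\bar m_j)_+ .
\]
By Birkhoff's theorem, for almost every $\omega$,
\[
\int_{-n}^0q(\theta_s\omega)\,\dd s=\alpha n+o(n),\qquad
\Theta_n:=\int_{-n}^0\psi(\theta_s\omega)\,\dd s=n\,\E\psi+o(n).
\]
Put $\Delta_n:=1+\diam B(\theta_{-n}\omega)=e^{o(n)}$. For $x_1,\dots,x_N\in B(\theta_{-n}\omega)$ consider
\[
u_i(t):=\Delta_n^{-1}\exp\Big(\int_0^tq(\theta_{s-n}\omega)\,\dd s\Big)\varphi(t,\theta_{-n}\omega)x_i,
\qquad t\in[0,n].
\]
By $(H_4)$, these curves satisfy the differential inequality of Lemma \ref{lem:info}, where $S(t)$ is the
operator $\sum_j(q-m_j)_+\langle\cdot,e_j\rangle e_j$ evaluated at $\theta_{t-n}\omega$. The lemma shows that
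$P_{\delta_n}(B_n(\omega))\leq e^{\Theta_n+2}$ for
\[
\delta_n:=\Delta_n\sqrt{8(\Theta_n+3)}\,\exp\Big(-\int_{-n}^0q(\theta_s\omega)\,\dd s\Big)=e^{-\alpha n+o(n)} .
\]
Hence $h(a,\omega)\leq\E\psi$ for all $a<\alpha$, which is the first bound. For $\alpha=\bar m_{k+1}$ this bound
equals $d_{KY}$. The second bound follows because $d$ is nondecreasing.
\end{proof}

\subsection{Pathwise mild and variational solutions}

From now on $W$ is an $X$-valued Wiener process over $\theta$. Applying a suitable linear functional to $W$
gives $(H_0)$, also when $\sigma=0$. We study \eqref{spde} under two alternative sets of hypotheses.
\medskip

\noindent\textbf{Assumptions 1 (Banach spaces).} The operators $A(\theta_t\omega)$ generate an evolution system
$U(t,s,\omega)$, $t\geq s$, and the following holds with deterministic constants.
\begin{itemize}
\item[(U1)] $U$ is strongly continuous in $(t,s)$ and strongly measurable in $\omega$. It satisfies
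$U(t+r,s+r,\omega)=U(t,s,\theta_r\omega)$ and $\|U(t,s,\omega)\|_{\cL(X)}\leq ce^{-\lambda(t-s)}$ with
$\lambda>0$.
\item[(U2)] The map $s\mapsto U(t,s,\omega)\in\cL(X)$ is of class $C^1$ on $(-\infty,t)$. The operator
$R(t,s,\omega):=-\partial_sU(t,s,\omega)$ extends $U(t,s,\omega)A(\theta_s\omega)$, and its norm is at most
$C/(t-s)$ for $t-s\leq1$.
\item[(U3)] There are a separable Banach space $Y$, compactly embedded in $X$, and $\eta\in(0,1)$ such that
$\|U(t,s,\omega)\|_{\cL(X,Y)}\leq C_\eta(t-s)^{-\eta}$.
\item[(F)] $F:X\to X$ is Lipschitz continuous with constant $C_F$, and $\|F(x)\|\leq C_0+C_1\|x\|$ with
$cC_1<\lambda$.
\end{itemize}

Properties (U1)--(U3) hold under the hypotheses of \cite{KNS}, with $Y$ the fractional power space $X_\eta$; see
\cite[Sections 2.3 and 3.1]{KNS} and \cite[Section 2]{PV}. The assumption on the drift in \cite{KNS} is the case
$C_1=C_F$ of (F). By contrast, (F) admits every Lipschitz map of sublinear growth.

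We often omit $\omega$ in $U$, $R$ and $W$. Following \cite{PV}, a \emph{pathwise mild solution} is a function
$u\in C([0,\infty);X)$ with
\begin{equation}\label{mild}
u(t)=U(t,0)\big(u_0+\sigma W(t)\big)+\int_0^tU(t,s)F(u(s))\,\dd s-\sigma\int_0^tR(t,s)(W(t)-W(s))\,\dd s .
\end{equation}
We need a stationary solution of the linear problem. It was constructed in \cite{BSST}; we include a short proof
under our hypotheses.

\begin{lemma}\label{lem:z}
Assume \textup{(U1)} and \textup{(U2)}, and let
$z(\omega):=\sigma\int_{-\infty}^0R(0,s,\omega)W(s,\omega)\,\dd s$. Then $t\mapsto z(\theta_t\omega)$ is
continuous, $\|z(\theta_t\omega)\|\leq C(\omega)(1+|t|)$ for $t\in\R$, and $z(\theta_t\omega)$ satisfies
\eqref{mild} with $F=0$ and $u_0=z(\omega)$.
\end{lemma}

\begin{proof}
For $s<r\leq t$ we have $R(t,s)=U(t,r)R(r,s)$. Hence $R$ is strongly continuous on $\{t>s\}$, and
$\|R(t,s)\|_{\cL(X)}\leq C(1+(t-s)^{-1})e^{-\lambda(t-s)}$. The $\frac13$-H\"older seminorms of $W$ on the
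intervals $[n,n+1]$, $n\in\Z$, are identically distributed and integrable. By the Borel--Cantelli lemma they are
$O(1+|n|)$ on a set of full measure, and this set is invariant. There,
\[
\|W(t)-W(t-r)\|\leq C(\omega)(1+|t|)\,r^{1/3}(1+r)^2,\qquad t\in\R,\ r>0 .
\]
So the integral
\[
z(\theta_t\omega)=-\sigma\int_{-\infty}^tR(t,s)(W(t)-W(s))\,\dd s
\]
converges absolutely and obeys the stated bound. It is continuous in $t$ by dominated convergence, after the
substitution $s=t-r$. For $t>0$ we have $\int_{-\infty}^0R(t,s)\,\dd s=-U(t,0)$. The part of the integral over
$(-\infty,0)$ therefore contributes $U(t,0)(z(\omega)+\sigma W(t))$, which gives \eqref{mild}.
\end{proof}

In the second setting $X=H$ is a real Hilbert space. Let $V$ be a Hilbert space that is compactly and densely
embedded in $H$. Let $\Lambda$ be the positive self-adjoint operator in $H$ given by the scalar product of $V$,
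with eigenvalues $0<\lambda_1\leq\lambda_2\leq\dots$. Let $E$ be a separable reflexive Banach space, continuously
embedded in $H$, such that $V\cap E$ is dense in $V$ and in $E$. In this setting, $z$ denotes the process of Lemma
\ref{lem:z} for the fixed generator $-\Lambda$, so that $z=\sigma\int_{-\infty}^0e^{s\Lambda}\,\dd W(s)$ almost
surely. If $Q$ is the covariance of $W(1)$, then $\E\|z\|_V^2=\frac12\sigma^2\tr Q$. As $z$ is Gaussian, all
moments of $\|z\|_V$ are finite.
\medskip

\noindent\textbf{Assumptions 2 (Hilbert spaces).} There are constants $p\geq2$, $\ell\in\R$ and $c_0,C>0$, and a
random variable $K\geq1$ with finite moments of all orders, such that $t\mapsto K(\theta_t\omega)$ is locally
bounded and the following holds.
\begin{itemize}
\item[(V1)] $A:\Omega\to\cL(V,V^*)$ is weakly measurable, $\|A(\omega)\|_{\cL(V,V^*)}\leq K(\omega)$, and
\[
\langle A(\omega)w,w\rangle\leq-K(\omega)^{-1}\|w\|_V^2+K(\omega)\|w\|^2,\qquad w\in V.
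\]
\item[(V2)] $F:E\to E^*$ is continuous, $\|F(u)\|_{E^*}\leq C(1+\|u\|_E^{p-1})$, and
\[
\langle F(u)-F(v),u-v\rangle\leq\ell\|u-v\|^2,\qquad u,v\in E.
\]
\item[(V3)] $\langle A(\omega)u+F(u),u\rangle\leq K(\omega)-K(\omega)^{-1}\|u\|_V^2-c_0\|u\|_E^p$ for
$u\in V\cap E$.
\item[(V4)] $z\in E$ almost surely and $\E\|z\|_E^p<\infty$.
\end{itemize}

Condition (V4) is automatic if $V\subset E$. A \emph{variational solution} is a function
$u\in C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)\cap L^p_{\rm loc}([0,\infty);E)$ with
\[
u(t)=u_0+\int_0^t\big(A(\theta_s\omega)u(s)+F(u(s))\big)\,\dd s+\sigma W(t)\qquad\text{in }V^*+E^* .
\]
By (V1), the symmetric form $-\frac12(\langle A(\omega)v,w\rangle+\langle A(\omega)w,v\rangle)$ with domain $V$ is
closed and bounded below in $H$. It has an orthonormal basis of eigenvectors $e_j(\omega)$, with eigenvalues
$\mu_1(\omega)\leq\mu_2(\omega)\leq\dots$. The min-max principle shows that
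\begin{equation}\label{mu}
K^{-1}\lambda_j-K\leq\mu_j\leq K\lambda_j .
\end{equation}
It also shows that $\mu_j$ is measurable, since it suffices to use subspaces spanned by elements of a countable
dense subset of $V$.

\section{Random attractors for SPDEs with random generators}\label{sec:main}

\subsection{The cocycle and an invariant absorbing set}

In both settings we obtain a measurable function $\cV(\omega,x)\geq0$ such that
\begin{equation}\label{lyap}
\cV(\theta_t\omega,\varphi(t,\omega)x)\leq e^{-\gamma t}\cV(\omega,x)+\int_0^te^{-\gamma(t-s)}g(\theta_s\omega)\,\dd s,
\qquad t\geq0,
\end{equation}
where $\gamma>0$ is a constant, $g\geq0$, and $\int_{-t}^tg(\theta_s\omega)\,\dd s$ is finite and grows at most
polynomially in $t$. Under Assumptions 1 we use the adapted norms
\[
|x|_\omega:=\sup_{t\geq0}e^{\lambda t}\|U(t,0,\omega)x\| .
\]
They satisfy $\|x\|\leq|x|_\omega\leq c\|x\|$ and
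$|U(t,s,\omega)x|_{\theta_t\omega}\leq e^{-\lambda(t-s)}|x|_{\theta_s\omega}$.

\begin{lemma}\label{lem:rds1}
Under Assumptions 1, the pathwise mild solutions of \eqref{spde} form a continuous random dynamical system
$\varphi$, and \eqref{lyap} holds with $\cV(\omega,x)=|x-z(\omega)|_\omega$. Moreover, for $x,y\in X$ and $t>0$,
\begin{align}
\|\varphi(t,\omega)x-\varphi(t,\omega)y\|&\leq ce^{(cC_F-\lambda)t}\|x-y\|,\label{lip}\\
\|\varphi(t,\omega)x-\varphi(t,\omega)y\|_Y&\leq C_\eta t^{-\eta}
\Big(1+\frac{cC_Ft\,e^{cC_Ft}}{1-\eta}\Big)\|x-y\|.\label{smooth}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:z}, $u$ solves \eqref{mild} if and only if $v(t):=u(t)-z(\theta_t\omega)$ solves
\begin{equation}\label{veq}
v(t)=U(t,0)(u_0-z(\omega))+\int_0^tU(t,s)F\big(v(s)+z(\theta_s\omega)\big)\,\dd s .
\end{equation}
Picard iteration gives a unique global solution, which is measurable in $\omega$. Uniqueness and (U1) give the
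cocycle property. With $g:=c(C_0+C_1\|z\|)$, it follows from \eqref{veq} that
\[
|v(t)|_{\theta_t\omega}\leq e^{-\lambda t}|v(0)|_\omega
+\int_0^te^{-\lambda(t-s)}\big(g(\theta_s\omega)+cC_1|v(s)|_{\theta_s\omega}\big)\,\dd s .
\]
Gronwall's lemma yields \eqref{lyap} with $\gamma=\lambda-cC_1$. The growth condition on $g$ follows from Lemma
\ref{lem:z}.

The difference $w$ of two solutions $u,\tilde u$ satisfies
$w(t)=U(t,0)w(0)+\int_0^tU(t,s)(F(u(s))-F(\tilde u(s)))\,\dd s$. Gronwall's lemma for $e^{\lambda t}\|w(t)\|$
gives \eqref{lip}. Estimating the same identity in $Y$ by (U3) and \eqref{lip} gives \eqref{smooth}.
\end{proof}

\begin{lemma}\label{lem:rds2}
Under Assumptions 2, the variational solutions of \eqref{spde} form a continuous random dynamical system
$\varphi$, and \eqref{lyap} holds with $\cV(\omega,x)=\|x-z(\omega)\|^2$. The difference $w$ of any two solutions
satisfies
\begin{equation}\label{diff}
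\frac{\dd}{\dd t}\|w\|^2\leq-2\sum_{j\geq1}(\mu_j(\theta_t\omega)-\ell)\langle w,e_j(\theta_t\omega)\rangle^2
\leq2(K(\theta_t\omega)+\ell)\|w\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The random variable $g_0:=K+K^3\|z\|_V^2+\|z\|_E^p$ is integrable. By Birkhoff's theorem,
$\int_{-t}^tg_0(\theta_s\omega)\,\dd s$ is finite and $O(t)$ on an invariant set of full measure. In particular,
$t\mapsto z(\theta_t\omega)$ belongs to $L^2_{\rm loc}(\R;V)\cap L^p_{\rm loc}(\R;E)$. The coordinates of $z$ in
an eigenbasis of $\Lambda$ satisfy
\[
z_j(\theta_t\omega)-\sigma W_j(t)=-\sigma\lambda_j\int_{-\infty}^te^{-\lambda_j(t-s)}W_j(s)\,\dd s,
\]
and the right-hand side has derivative $-\lambda_jz_j(\theta_t\omega)$. Hence
$z(\theta_t\omega)=z(\omega)-\int_0^t\Lambda z(\theta_s\omega)\,\dd s+\sigma W(t)$ in $V^*$. Omitting the argument
$\theta_t\omega$, we see that $u$ is a variational solution if and only if $v=u-z$ solves
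\begin{equation}\label{veq2}
v'=A(v+z)+F(v+z)+\Lambda z,\qquad v(0)=u_0-z(\omega).
\end{equation}
Testing with $v=u-z$ and using (V1)--(V3) and Young's inequality, we obtain
\begin{align*}
\frac12\frac{\dd}{\dd t}\|v\|^2
&\leq K-K^{-1}\|u\|_V^2-c_0\|u\|_E^p+(K+1)\|u\|_V\|z\|_V+C(1+\|u\|_E^{p-1})\|z\|_E\\
&\leq-\frac1{2K}\|u\|_V^2-\frac{c_0}2\|u\|_E^p+Cg_0 .
\end{align*}
Since $\|v\|^2\leq C(1+\|u\|_E^p+\|z\|_E^p)$, it follows that
$\frac{\dd}{\dd t}\|v\|^2+\gamma\|v\|^2\leq Cg_0$ for some constant $\gamma>0$. This is \eqref{lyap}.

On a bounded time interval $K(\theta_t\omega)$ is bounded. The negative of the right-hand side of \eqref{veq2} is
thus bounded and hemicontinuous from $L^2(V)\cap L^p(E)$ to its dual, and it is monotone and coercive after
adding a multiple of the identity. The Galerkin--Minty method \cite[Chapter 2, Section 1]{Lions} gives a unique
solution in this space, which is continuous in $H$ and satisfies the chain rule for $\|v\|^2$. The Galerkin
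approximations are measurable in $\omega$ and converge weakly in $H$ at each time, so $v(t)$ is measurable.
Uniqueness gives the cocycle property.

Finally, (V2) implies $\frac12\frac{\dd}{\dd t}\|w\|^2\leq\langle Aw,w\rangle+\ell\|w\|^2$. Together with
\eqref{mu}, this proves \eqref{diff}, and hence the continuous dependence on $u_0$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Under Assumptions 1 or 2, hypotheses $(H_0)$--$(H_3)$ hold with
\[
B(\omega):=\{x\in X:\cV(\omega,x)\leq\rho(\omega)+1\},\qquad
\rho(\omega):=\int_{-\infty}^0e^{\gamma s}g(\theta_s\omega)\,\dd s .
\]
\end{lemma}

\begin{proof}
We have already noted $(H_0)$, and $(H_3)$ follows from \eqref{lip} or \eqref{diff}. The bound
\[
\rho(\theta_{-t}\omega)\leq\sum_{j\geq0}e^{-\gamma j}\int_{-t-j-1}^0g(\theta_s\omega)\,\dd s,\qquad t\geq0,
\]
shows that $\rho(\theta_{-t}\omega)$ is finite and grows at most polynomially. The set $B(\omega)$ is a ball
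around $z(\omega)$. It is the closure of those points $y$ of a fixed countable dense set for which
$\cV(\omega,y)<\rho(\omega)+1$, so it is a random set. By Lemma \ref{lem:z} it is tempered.

Since $\rho(\theta_t\omega)=e^{-\gamma t}\rho(\omega)+\int_0^te^{-\gamma(t-s)}g(\theta_s\omega)\,\dd s$,
inequality \eqref{lyap} reads
\[
\cV(\theta_t\omega,\varphi(t,\omega)x)-\rho(\theta_t\omega)\leq e^{-\gamma t}\big(\cV(\omega,x)-\rho(\omega)\big).
\]
This gives $(H_1)$. For $D\in\cD$ we have $\cV(\theta_{-t}\omega,x)\leq e^{o(t)}$ uniformly in
$x\in D(\theta_{-t}\omega)$. We apply the last inequality with $\theta_{-t}\omega$ and $\eps t$ in place of
$\omega$ and $t$. Its right-hand side is then at most $e^{-\gamma\eps t+o(t)}$, which is less than $1$ for large
$t$. This proves $(H_2)$.
\end{proof}

\subsection{Existence and dimension of the attractors}

We now state the main results. Let $N_\eps$ be the least number of closed balls of radius $\eps$ in $X$ that cover
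the unit ball of $Y$. We call $\kappa>0$ a \emph{smoothing constant for the time $\tilde t$} if
$\|\varphi(\tilde t,\omega)x-\varphi(\tilde t,\omega)y\|_Y\leq\kappa\|x-y\|$ for all $x$, $y$ and $\omega$. By
\eqref{smooth}, such a constant exists for every $\tilde t>0$ and can be chosen independently of the noise
intensity.

\begin{theorem}\label{thm:banach}
Let Assumptions 1 hold. For every $\alpha>0$, equation \eqref{spde} has a random exponential attractor
$\cM^\alpha$ of rate $\alpha$ with $\dim_f(\cM^\alpha(\omega))=d(\alpha)$, and no random exponential attractor of
this rate has smaller dimension. If $\nu\in(0,\frac12)$ and $\kappa$ is a smoothing constant for the time
$\tilde t$, then
\begin{equation}\label{entropy}
d(\alpha)\leq\log_{\frac1{2\nu}}N_{\nu/\kappa}\qquad\text{for all }\alpha\leq\frac1{\tilde t}\log\frac1{2\nu}.
\end{equation}
If $\log N_\eps\leq C_Y\eps^{-\varsigma}$ for $\eps\in(0,1]$ and some $\varsigma>0$, then
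\begin{equation}\label{poly}
d(\alpha)\leq C(1+\alpha+cC_F)^{\eta\varsigma},
\end{equation}
where $C$ depends only on $\eta$, $\varsigma$, $C_\eta$ and $C_Y$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:abstract} applies by Lemma \ref{lem:absorb}. Since $d$ is nondecreasing, it suffices to prove
\eqref{entropy} for $\alpha=\tilde t^{-1}\log\frac1{2\nu}$. The image under $\varphi(\tilde t,\omega)$ of a set of
diameter at most $r$ lies in a translate of the ball of radius $\kappa r$ in $Y$. It is therefore covered by
$N_{\nu/\kappa}$ sets of diameter at most $2\nu r$. By induction, $B_{j\tilde t}(\omega)$ is covered by
$N_{\nu/\kappa}^{\,j}$ sets of diameter at most
\[
(2\nu)^j\diam B(\theta_{-j\tilde t}\,\omega)\leq e^{-\alpha j\tilde t+o(j)} .
\]
Let $a<\alpha$ and $j=\lfloor n/\tilde t\rfloor$. For large $n$ we obtain
$P_{e^{-an}}(B_n(\omega))\leq N_{\nu/\kappa}^{\,n/\tilde t}$. Hence
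$h(a,\omega)\leq\tilde t^{-1}\log N_{\nu/\kappa}$, which is \eqref{entropy}.

Given any $\alpha>0$, take $\nu=1/(2e)$ and $\tilde t=(1+\alpha+cC_F)^{-1}$. By \eqref{smooth},
$\kappa=C_\eta(1+e/(1-\eta))\,\tilde t^{-\eta}$ is a smoothing constant. Now \eqref{entropy} shows that
$d(\alpha)$ is finite, and it implies \eqref{poly}.
\end{proof}

\begin{remark}\label{rem:point}
Under the hypotheses of \cite{KNS}, we may take $Y=X_\eta$ and the smoothing constant computed there. Then
\eqref{entropy} is the bound of \cite[Theorem 3.8]{KNS}, so that theorem is contained in Theorem
\ref{thm:banach}. These hypotheses include $cC_F<\lambda$, and then \eqref{lip} gives
$\diam B_t(\omega)\leq e^{-(\lambda-cC_F)t+o(t)}$. Consequently, the global attractor is a single point, and
$d(\alpha)=0$ for $\alpha\leq\lambda-cC_F$. Under Assumptions 1 the global attractor can have arbitrarily large
dimension, see Example \ref{ex:cube}.
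\end{remark}

\begin{theorem}\label{thm:hilbert}
Let Assumptions 2 hold. Put $\bar m_j:=\E\mu_j-\ell$, and define $k$ and $d_{KY}$ as in \eqref{KY}. For every
$\alpha>0$, equation \eqref{spde} has a random exponential attractor $\cM^\alpha$ of rate $\alpha$ whose dimension
$d(\alpha)$ is minimal among all random exponential attractors of this rate. It satisfies
\begin{equation}\label{main}
\dim_f(\cM^\alpha(\omega))=d(\alpha)\leq\sum_{j\geq1}\Big(1-\frac{\bar m_j}\alpha\Big)_+,
\end{equation}
and $d(\alpha)\leq d_{KY}$ if $\alpha\leq\bar m_{k+1}$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:absorb} gives $(H_0)$--$(H_3)$. By \eqref{mu} and \eqref{diff}, hypothesis $(H_4)$ holds with
$m_j=\mu_j-\ell$. The assertion follows from Theorems \ref{thm:abstract} and \ref{thm:trace}.
\end{proof}

The global attractor is contained in every $\cM^\alpha$, so we obtain the following consequence.

\begin{corollary}
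Under Assumptions 1 or 2, equation \eqref{spde} has a unique global random attractor $\cA$, and
$\dim_f(\cA(\omega))\leq\inf_{\alpha>0}d(\alpha)<\infty$. Under Assumptions 2 we have
$\dim_f(\cA(\omega))\leq d_{KY}$.
\end{corollary}

\section{Examples}\label{sec:ex}

Let $G\subset\R^N$ be a bounded domain with smooth boundary. We put $c_N:=(2\pi)^{-N}|\{\xi\in\R^N:|\xi|\leq1\}|$.

\begin{example}
Let $X=L^q(G)$ with $2\leq q<\infty$, and let $A$ be a random elliptic operator of order $2m$ with domain
$\cD_A\subset W^{2m,q}(G)$ that satisfies the hypotheses of \cite{KNS}; see \cite[Section 4]{KNS}. By
interpolation, (U3) holds for $Y=(X,\cD_A)_{\eta,q}$, which embeds in the Besov space $B^{2m\eta}_{q,q}(G)$. The
entropy estimates in \cite[Section 3.3]{ET} give $\varsigma=N/(2m\eta)$. For every drift satisfying (F), Theorem
\ref{thm:banach} therefore yields
\[
d(\alpha)\leq C(1+\alpha+C_F)^{N/(2m)} .
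\]
\end{example}

\begin{example}\label{ex:rd}
Consider the reaction-diffusion equation
\[
\dd u=\big(\operatorname{div}(\mathbf a(\theta_t\omega,x)\nabla u)+b(\theta_t\omega)u+f(u)\big)\,\dd t
+\sigma\,\dd W,\qquad u|_{\partial G}=0 .
\]
Here $\mathbf a$ is a measurable matrix field with $\mathbf a(\omega,x)\xi\cdot\xi\geq\delta(\omega)|\xi|^2$,
where $\delta$ is a positive random variable. We assume that $\sup_x|\mathbf a|$, $\delta^{-1}$ and $|b|$ are
bounded by a random variable $K_0\geq1$ that has all moments and is locally bounded along orbits. For instance,
$b$ and $\log\delta$ may be stationary Ornstein--Uhlenbeck processes, with $\mathbf a=\delta\,\mathrm{Id}$. Such
coefficients violate the uniform bounds required in \cite{KNS,BSST}. The function $f:\R\to\R$ is continuous and
satisfies, for some $p>2$ and $c_1>0$,
\[
(f(r)-f(s))(r-s)\leq\ell(r-s)^2,\qquad|f(s)|\leq C(1+|s|^{p-1}),\qquad f(s)s\leq C-c_1|s|^p .
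\]
It need not be locally Lipschitz, as $f(s)=\ell s-\operatorname{sign}(s)|s|^{1/2}-|s|^{p-2}s$ shows.

Take $H=L^2(G)$, $V=H_0^1(G)$, $\Lambda=-\Delta$ and $E=L^p(G)$. By Young's inequality,
\[
|b|\,\|u\|^2\leq\tfrac12c_1\|u\|_E^p+C|b|^{p/(p-2)},
\]
so (V1)--(V3) hold with $K=CK_0^{p/(p-2)}$. If $N\leq2$ or $p\leq2N/(N-2)$, then $V\subset E$, and (V4) holds for
every $L^2(G)$-valued Wiener process. For arbitrary $p$ it holds if $W$ is an $L^p(G)$-valued Wiener process, by
Lemma \ref{lem:z} in $X=L^p(G)$ and Fernique's theorem.

Put $\bar\delta:=\E\delta$ and suppose that $L:=\ell+\E b>0$. The min-max principle gives
$\bar m_j\geq\bar\delta\lambda_j-L$. Berezin's inequality \cite{Be} states that
$\sum_j(s-\lambda_j)_+\leq\frac2{N+2}c_N|G|s^{1+N/2}$ for $s>0$. Hence \eqref{main} implies
\[
d(\alpha)\leq\frac{2c_N|G|}{N+2}\,\frac{(\alpha+L)^{1+N/2}}{\alpha\,\bar\delta^{N/2}} .
\]
The choice $\alpha=2L/N$ gives a positively invariant exponential attractor of this rate with
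\begin{equation}\label{weyl}
\dim_f(\cA(\omega))\leq\dim_f(\cM^{\alpha}(\omega))
\leq\Big(1+\frac2N\Big)^{N/2}c_N|G|\Big(\frac L{\bar\delta}\Big)^{N/2}
\leq e\,c_N|G|\Big(\frac L{\bar\delta}\Big)^{N/2}.
\end{equation}
This bound does not depend on $\sigma$, $Q$ or $p$, and it involves the coefficients only through the two means
$\E\delta$ and $\E b$.
\end{example}

The last two examples concern sharpness.

\begin{example}\label{ex:linear}
Let $A(\omega)=-\delta(\omega)\Lambda$ and $F=0$. Assume that $\delta$ is bounded below by a positive constant,
has all moments and is continuous along orbits. Assumptions 2 hold with $E=H$, $p=2$ and $\ell=0$, and
$\bar m_j=\lambda_j\E\delta$. Differences of solutions evolve by $\exp(-\Lambda\int\delta\,\dd s)$, and
$B(\theta_{-n}\omega)$ contains a ball of radius $1$. So, for every $r$, the set $B_n(\omega)$ contains an
$r$-dimensional ellipsoid with semi-axes
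\[
\exp\Big(-\lambda_j\int_{-n}^0\delta(\theta_s\omega)\,\dd s\Big)=e^{-\bar m_jn+o(n)},\qquad j\leq r .
\]
A maximal $\eps$-separated subset of this ellipsoid is an $\eps$-net. Comparing volumes, we find
$h(a,\omega)\geq\sum_{j\leq r}(a-\bar m_j)$. Thus \eqref{main} is an equality for every $\alpha>0$.

This example also shows that $(H_0)$ cannot be omitted from Theorem \ref{thm:abstract}. Consider the semigroup
$e^{-t\Lambda}$ over a one-point probability space, with $B$ the unit ball, and let
$\lambda_1<\alpha\leq\lambda_2$. Formula \eqref{def:d} gives $d(\alpha)=1-\lambda_1/\alpha<1$. However, an
exponential attractor of rate $\alpha$ contains a nonzero point. By positive invariance it contains a nonconstant
continuous curve, so its dimension is at least $1$.
\end{example}

\begin{example}\label{ex:cube}
Let $A=\Delta$ in $L^2(G)$ with Dirichlet boundary conditions and orthonormal eigenfunctions $e_j$. Fix $r\geq1$
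and put
\[
F(u):=\sum_{j\leq r}\lambda_j\,\chi(\langle u,e_j\rangle)\,e_j,\qquad\chi(s):=\max\{-1,\min\{s,1\}\}.
\]
Let $W$ take values in the orthogonal complement of $e_1,\dots,e_r$. The map $F$ is bounded and Lipschitz, so
Assumptions 1 and 2 both hold, with $C_F=\ell=\lambda_r$, $E=H$ and $p=2$. The cube
\[
z(\omega)+\Big\{\sum_{j\leq r}s_je_j:|s_j|\leq1\Big\}
\]
is invariant and tempered, and hence contained in $\cA(\omega)$. By Weyl's law,
\[
\dim_f(\cA(\omega))\geq r=(1+o(1))\,c_N|G|\,\ell^{N/2}\qquad\text{as }r\to\infty .
\]
The derivation of \eqref{weyl} applies here with $\bar\delta=1$ and $L=\ell$. So the power of $C_F$ in
\eqref{poly} cannot be lowered, and for large $\ell$ the bound \eqref{weyl} exceeds the dimension of the global
attractor by a factor of at most $e$.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AL} G.~Aishwarya and D.~Li. The Kneser--Poulsen phenomena for entropy. arXiv:2409.03664.

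\bibitem{Am} W.~Ambrose. Representation of ergodic flows. \emph{Ann. of Math.} 42 (1941), 723--739.

\bibitem{AH} M.~Anguiano and A.~Haraux. The $\eps$-entropy of some infinite dimensional compact ellipsoids and
fractal dimension of attractors. arXiv:1704.02891.

\bibitem{Arnold} L.~Arnold. \emph{Random Dynamical Systems}. Springer, 1998.

\bibitem{Be} F.~A.~Berezin. Covariant and contravariant symbols of operators. \emph{Math. USSR Izv.} 6 (1972),
1117--1151.

\bibitem{BSST} A.~Blessing, T.~Seitz, S.~Sonner and B.~Q.~Tang. Pathwise mild solutions for superlinear
stochastic evolution equations and their attractors. arXiv:2502.01209.

\bibitem{CLOS} T.~Caraballo, J.~L\'opez-de-la-Cruz, A.~N.~Oliveira-Sousa and P.~N.~Seminario-Huertas. SIR model
with random diffusion, reinfection, and random transmission: exponential attractors and spread of the disease.
arXiv:2603.19859.

\bibitem{CS} T.~Caraballo and S.~Sonner. Random pullback exponential attractors: general existence results for
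random dynamical systems in Banach spaces. \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 6383--6403.

\bibitem{Ch} S.~Chatterjee. An error bound in the Sudakov--Fernique inequality. arXiv:math/0510424.

\bibitem{CI} V.~V.~Chepyzhov and A.~A.~Ilyin. On the fractal dimension of invariant sets; applications to
Navier--Stokes equations. \emph{Discrete Contin. Dyn. Syst.} 10 (2004), 117--135.

\bibitem{CFT} P.~Constantin, C.~Foias and R.~Temam. Attractors representing turbulent flows.
\emph{Mem. Amer. Math. Soc.} 53 (1985).

\bibitem{CK} H.~Crauel and P.~E.~Kloeden. Nonautonomous and random attractors.
\emph{Jahresber. Dtsch. Math.-Ver.} 117 (2015), 173--206.

\bibitem{CzS} R.~Czaja and S.~Sonner. A panoramic view of exponential attractors. arXiv:2506.10388.

\bibitem{De} A.~Debussche. Hausdorff dimension of a random invariant set. \emph{J. Math. Pures Appl.} 77 (1998),
967--988.

\bibitem{EFN} A.~Eden, C.~Foias and B.~Nicolaenko. Exponential attractors of optimal Lyapunov dimension for
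Navier--Stokes equations. \emph{J. Dynam. Differential Equations} 6 (1994), 301--323.

\bibitem{EFNT} A.~Eden, C.~Foias, B.~Nicolaenko and R.~Temam. \emph{Exponential Attractors for Dissipative
Evolution Equations}. Wiley, 1994.

\bibitem{ET} D.~E.~Edmunds and H.~Triebel. \emph{Function Spaces, Entropy Numbers, Differential Operators}.
Cambridge University Press, 1996.

\bibitem{Gess} B.~Gess. Random attractors for degenerate stochastic partial differential equations.
\emph{J. Dynam. Differential Equations} 25 (2013), 121--157.

\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian
channels. \emph{IEEE Trans. Inform. Theory} 51 (2005), 1261--1282.

\bibitem{KNS} C.~Kuehn, A.~Neam\c tu and S.~Sonner. Random attractors via pathwise mild solutions for stochastic
parabolic evolution equations. \emph{J. Evol. Equ.} 21 (2021), 2631--2663; arXiv:2006.02787.

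\bibitem{LR} J.~A.~Langa and J.~C.~Robinson. Fractal dimension of a random invariant set.
\emph{J. Math. Pures Appl.} 85 (2006), 269--294.

\bibitem{Lions} J.-L.~Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non
lin\'eaires}. Dunod, 1969.

\bibitem{Mo} J.~Mourtada. Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.

\bibitem{PPZ} D.~Pra\v z\'ak, B.~Priyasad and M.~Zelina. On finite-dimensional attractor to nonsmooth
reaction-diffusion equations. arXiv:2607.29164.

\bibitem{PV} M.~Pronk and M.~Veraar. A new approach to stochastic evolution equations with adapted drift.
\emph{J. Differential Equations} 256 (2014), 3634--3683.

\bibitem{SZ} A.~Shirikyan and S.~Zelik. Exponential attractors for random dynamical systems and applications.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013), 241--281.

\end{thebibliography}

\end{document}
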